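\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath]{revtex4}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Implications of a New Particle of Spin Two or Higher \\
in $\bm{\Sigma^+\to p\mu^+\mu^-}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The decay $\Sigma^+\to p\mu^+\mu^-$, now observed by LHCb, is sensitive to a
light boson $X$ at branching ratios of a few times $10^{-10}$. Existing studies
of which bosons can appear in it stop at spin one. We treat every spin $J\ge2$,
with the lowest-dimension $s\to d$ couplings, both parities and arbitrary $CP$
phases. We first obtain the rates of $\Sigma^+\to pX$ and $K^+\to\pi^+X$ in
closed form, and use kaon data to limit a $2^+$ dimuon resonance in the hyperon
decay to about $4\times10^{-11}$. We then show that the same couplings make the
amplitude for $sg\to dX$ grow as $E^{2J-1}$. If the interaction is local up to
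the $Z$ mass, unitarity gives ${\cal B}(\Sigma^+\to pX)<10^{-11}$ for $J=3$ and
$<10^{-20}$ for all $J\ge4$ throughout the dimuon mass range, however $X$ decays.
The measured $Z$ width gives comparable limits. In the remaining case, $2^-$,
locality up to an energy $\Lambda$ gives $1.4\times10^{-8}\,({\rm TeV}/\Lambda)^6$.
Finally we predict the associated rates of $pp\to X+{\rm jet}$ and
$\Omega^-\to\Xi^-X$.
\end{abstract}

\maketitle

\section{Introduction}

The LHCb collaboration has observed $237\pm16$ decays $\Sigma^+\to p\mu^+\mu^-$,
with a branching ratio of $(1.08\pm0.17)\times10^{-8}$ and no structure in the
dimuon mass~\cite{lhcb25}. Interest in this mode goes back to three HyperCP
events at 214.3\,MeV, which suggested a new particle $X$ contributing about
$3\times10^{-8}$~\cite{hypercp}. An earlier LHCb analysis limited such a
contribution to $1.4\times10^{-8}$~\cite{lhcb18}. The new one quotes no limit,
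but its window around 214.3\,MeV holds 5\% of the candidates. We will therefore
use $3\times10^{-10}$ as a rough measure of the present direct sensitivity. The
spectrum has been reinterpreted for axion-like particles in Ref.~\cite{alda}.

He, Tandean and Valencia (HTV) asked which quantum numbers $X$ could
have~\cite{htv}; see also Ref.~\cite{others}. They found that
$K^+\to\pi^+\mu^+\mu^-$ eliminates a scalar and a vector, while a pseudoscalar
and an axial vector survive. KTeV later excluded the pseudoscalar explanation for
a real coupling, but not for an imaginary one~\cite{ktev}. HTV named a tensor
particle as a further possibility without analyzing it. Flavor-changing emission
of graviton-like particles has been studied in meson and quark
decays~\cite{grav}. We know of no treatment of the hyperon decay for $J\ge2$.

In this paper we cover all of these spins. For natural parity, $P=(-1)^J$, we
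extend the kaon argument of HTV, with moments of parton distributions in the
place of the vector charges. That argument says nothing about the opposite
parity, so we add a second one, based on the emission of a longitudinal $X$ at
high energy. The enhancement of such emission from a non-conserved current is
known for spin one~\cite{dror}, and so is the loss of unitarity for spin two with
non-universal couplings~\cite{spin2}. Effective theories of higher spins are
discussed in Ref.~\cite{hs}. What is new here is the calculation of the
flavor-changing amplitudes for arbitrary $J$, and the resulting limits on the
hyperon decay. We do not improve the limits for $J=0$ or $1$.

\section{Effective interactions\label{effint}}

We describe $X$ by a real, colorless, symmetric tensor field, which is traceless
and transverse on shell. Each of its $J$ indices must be contracted with a Dirac
matrix or a derivative in the quark bilinear. An antisymmetrized product of Dirac
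matrices can absorb only one of them, so at least $J-1$ derivatives are needed.
With exactly that number the only possibility is
\begin{equation}
{\cal L}_J=X_{\mu_1\ldots\mu_J}\,\bar d\,\gamma^{\mu_1}(g_V+g_A\gamma_5)\,
iD^{\mu_2}\cdots iD^{\mu_J}s\;+\;{\rm H.c.}
\label{L}
\end{equation}
Transversality allows any derivative to be moved from one quark to the other. The
complex couplings $g_V$ and $g_A$ correspond to natural and unnatural parity,
respectively, and we allow both at once. For $J=1$ these are the couplings of
HTV. As in that work, we neglect operators of higher dimension, such as dipole
and four-quark terms. All our results refer to Eq.~(\ref{L}).

With $g_{R,L}=g_V\pm g_A$, it is convenient to define
\begin{equation}
G_Y=\frac{N_J\,g_Y}{m_X^J}\quad(Y=V,A,L,R)\,,\qquad
N_J^2=\frac{2^J(J!)^2}{(2J)!}\,,\qquad c_J=\frac{J+1}{J}\,.
\end{equation}
Let $q=p-p'$ be the momentum of $X$ in a hadronic transition $p\to p'$. Its
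polarization tensors are linear combinations of $z^{\mu_1}\cdots z^{\mu_J}$ with
$z^2=z\cdot q=0$. We thus need the matrix elements of
$O_V=\bar d\slashed z(iz\cdot D)^{J-1}s$ and
$O_A=\bar d\slashed z\gamma_5(iz\cdot D)^{J-1}s$. Lorentz invariance and parity
give
\begin{eqnarray}
\langle p|O_V|\Sigma^+\rangle&=&(z\cdot P)^{J-1}\,\bar u_p
\Bigl[a_J\slashed z-\frac{b_J}{M_+}\,i\sigma^{\mu\nu}z_\mu q_\nu\Bigr]u_\Sigma\,,
\nonumber\\
\langle p|O_A|\Sigma^+\rangle&=&(z\cdot P)^{J-1}\,\bar u_p
\Bigl[\tilde a_J\slashed z-\frac{\tilde b_J}{M_+}\,i\sigma^{\mu\nu}z_\mu q_\nu\Bigr]
\gamma_5u_\Sigma\,,\nonumber\\
\langle\pi^+|O_V^\dagger|K^+\rangle&=&2A_J\,(z\cdot P)^J\,,\qquad
\langle\pi^+|O_A^\dagger|K^+\rangle=0\,,
\label{me}
\end{eqnarray}
where $P=(p+p')/2$ and $M_\pm=m_\Sigma\pm m_p$. The many other form factors of a
rank-$J$ operator multiply powers of $z\cdot q$ and drop out.

The operators have twist two, and $(p,\Sigma^+)$ and $(K^+,\pi^+)$ are $U$-spin
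doublets. In the $U$-spin limit the matrix element of $\bar d\Gamma s$ equals the
diagonal one of $\bar d\Gamma d-\bar s\Gamma s$, a relation familiar from
generalized parton distributions~\cite{gpv}. In this limit $\tilde b_J=0$, and at
$q^2=0$, up to overall signs,
\begin{eqnarray}
a_J&=&\int_0^1dx\,x^{J-1}\bigl[d-s+(-1)^J(\bar d-\bar s)\bigr]_p\,,\nonumber\\
\tilde a_J&=&\int_0^1dx\,x^{J-1}
\bigl[\Delta d-\Delta s-(-1)^J(\Delta\bar d-\Delta\bar s)\bigr]_p\,,\nonumber\\
A_J&=&\int_0^1dx\,x^{J-1}\bigl[\bar d-\bar s+(-1)^J(d-s)\bigr]_{\pi^+}\,.
\label{mom}
\end{eqnarray}
We neglect the $q^2$ dependence, since $m_X^2<0.064\,{\rm GeV}^2$ is far below
the strange resonances with $J\ge2$. At a scale of 2\,GeV, proton
fits~\cite{pdf} and the lattice results for the pion~\cite{etmc} give
\begin{equation}
a_{2,3,4}\simeq0.155,\;0.03,\;0.01\,,\qquad |\tilde a_2|\simeq0.05\,,\qquad
A_{2,3,4}\simeq0.22,\;0.10,\;0.08\,.
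\label{inputs}
\end{equation}
The last entry is uncertain by 30\%. The strange-quark moments of the kaon exceed
those of the pion by up to 40\%~\cite{etmc}, which indicates the size of $U$-spin
breaking.

For the higher spins an upper bound will suffice. Positivity of the distributions
implies
\begin{equation}
|a_J|,\ |\tilde a_J|\;\le\;\int_0^1dx\,x^{J-1}\bigl[d+\bar d+s+\bar s\bigr]_p\,.
\label{pos}
\end{equation}
The right-hand side decreases with $J$. It is about 0.23 for $J=2$ and 0.04 for
$J=3$.

The form factors and couplings depend on the renormalization scale, while their
products do not. At leading order the form factors scale as $\alpha_s^{d_J}$,
with~\cite{gw}
\begin{equation}
d_J=\frac{8}{33-2n_f}\biggl[\,2\sum_{i=1}^J\frac1i-\frac32-\frac1{J(J+1)}\biggr]\,.
\label{run}
\end{equation}
We take $\alpha_s=0.30$, 0.224, 0.118, 0.108 and 0.088 at 2\,GeV, $m_b$, $m_Z$,
$m_t$ and 1\,TeV. The $J=2$ form factors then shrink by a factor 0.57 between
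2\,GeV and 1\,TeV. Those with $J\ge3$ shrink by a factor 0.52 or smaller between
2\,GeV and $m_Z$.

\section{Ruling out natural parity with kaon data\label{ruling}}

The helicity sums are carried out in Appendix~\ref{appA}. For the hyperon they
give
\begin{eqnarray}
{\cal B}(\Sigma^+\to pX)&=&C_V\,F_V^2\,|G_V|^2+C_A\,F_A^2\,|G_A|^2\,,\nonumber\\
C_{V,A}&=&\frac{\tau_\Sigma\,\lambda^{J-1/2}}{4^{J+1}\pi\,m_\Sigma^3}\;
Q_\mp\bigl(M_\pm^2+c_Jm_X^2\bigr)\,,
\label{BS}
\end{eqnarray}
where $Q_\pm=M_\pm^2-m_X^2$ and $\lambda=Q_+Q_-$. The effective form factors are
\begin{eqnarray}
F_V^2&=&\frac{\bigl|M_+a_J+m_X^2b_J/M_+\bigr|^2+c_Jm_X^2\,|a_J+b_J|^2}
{M_+^2+c_Jm_X^2}\,,\nonumber\\
F_A^2&=&\frac{\bigl|M_-\tilde a_J-m_X^2\tilde b_J/M_+\bigr|^2
+c_Jm_X^2\,\bigl|\tilde a_J-\tilde b_JM_-/M_+\bigr|^2}{M_-^2+c_Jm_X^2}\,.
\label{F}
\end{eqnarray}
For $|b_J|\le3|a_J|$, $F_V$ differs from $|a_J|$ by less than 20\%. The effect of
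$\tilde b_J$ is suppressed both by $U$-spin and by $M_-/M_+=0.12$. In numerical
work we set $F_V=|a_J|$ and $F_A=|\tilde a_J|$. For the kaon,
\begin{equation}
{\cal B}(K^+\to\pi^+X)=
\frac{\tau_K\,\lambda_K^{J+1/2}}{4^{J+1}\pi\,m_K^3}\;A_J^2\,|G_V|^2\,,
\label{BK}
\end{equation}
with $\lambda_K=[(m_K+m_\pi)^2-m_X^2][(m_K-m_\pi)^2-m_X^2]$.

As a check we take $J=1$, $a_1=A_1=1$, $\tilde a_1=0.34$, $b_1=\tilde b_1=0$ and
$m_X=214.3$\,MeV. Equation~(\ref{BS}) becomes
$(6.9\,|g_V|^2+7.0\,|g_A|^2)\times10^{11}$ and Eq.~(\ref{BK}) becomes
$3.2\times10^{14}|g_V|^2$, in agreement with HTV.

The coupling cancels in the ratio of the $G_V$ term of Eq.~(\ref{BS}) to
Eq.~(\ref{BK}):
\begin{equation}
R_J=\frac{\tau_\Sigma\,m_K^3}{\tau_K\,m_\Sigma^3}
\biggl(\frac{\lambda}{\lambda_K}\biggr)^{J+1/2}
\frac{M_+^2+c_Jm_X^2}{Q_+}\;\frac{F_V^2}{A_J^2}\,.
\label{R}
\end{equation}
At 214.3\,MeV the first factor is $4.63\times10^{-4}$ and
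$\lambda/\lambda_K=2.72$. Each unit of spin thus favors the hyperon
kinematically, but the proton moments fall faster than those of the pion. With
Eq.~(\ref{inputs}) we find
\begin{equation}
R_2\simeq2.9\times10^{-3}\,,\qquad R_3\simeq1.4\times10^{-3}\,,\qquad
R_4\simeq0.7\times10^{-3}\,.
\end{equation}
The ratio $R_2$ decreases with $m_X$, and is 14\% larger at the dimuon threshold.

For a short-lived $X$ at 214\,MeV, HTV required its contribution to
$K^\pm\to\pi^\pm\mu^+\mu^-$ to be below $1.4\times10^{-8}$. NA48/2 has since set
limits of $10^{-9}$ or better over the masses that it scanned, for lifetimes
below 100\,ps~\cite{na48}. NA62 has searched a larger sample starting at
215.3\,MeV~\cite{na62}. These data lead to
\begin{equation}
{\cal B}(\Sigma^+\to pX_{2^+}\to p\mu^+\mu^-)\;\lesssim\;
\begin{cases}
4\times10^{-11}& \mbox{at 214.3\,MeV}\,,\\
3\times10^{-12}& \mbox{in the scanned range}\,.
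\end{cases}
\label{kaon}
\end{equation}
The limits for $3^-$ and $4^+$ are smaller by factors of about two and four. We
have ignored the effect of the muon angular distribution on the acceptance.
Doubling $F_V/A_J$, a generous allowance for $U$-spin breaking, still leaves
Eq.~(\ref{kaon}) below the direct sensitivity. These limits need no assumption
about high energies. If $X$ has both couplings, they apply to the $G_V$ term of
Eq.~(\ref{BS}).

\section{Some constraints on couplings of either parity\label{constr}}

The decay $K\to\pi X$ does not depend on $g_A$, so we now turn to high energies.
For $J\ge2$ the current in Eq.~(\ref{L}) is not conserved even for massless
quarks, because they exchange momentum with gauge fields. Consider
$s(p_1)\,g(k)\to d(p_2)\,X(q)$ at a center-of-mass energy $E\gg m_X,m_s$, with
quark chirality $\chi=L,R$ and gluon polarization $\epsilon$. For $X$ of helicity
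zero, we show in Appendix~\ref{appB} that
\begin{equation}
{\cal M}=-g_sT^aG_\chi\Bigl[(q\cdot p_2)^{J-1}-(q\cdot p_1)^{J-1}\Bigr]\,
\bar u(p_2)\Bigl[\slashed\epsilon-\frac{q\cdot\epsilon}{q\cdot k}\,\slashed q\Bigr]
P_\chi u(p_1)\,.
\label{amp}
\end{equation}
This vanishes for $J=1$ and grows as $E^{2J-1}$ for every $J\ge2$. For a
graviton-like particle the corresponding growth is canceled by a diagram with an
$Xgg$ vertex. No such tree diagram exists here, because the quark changes flavor.

The color-triplet partial wave with angular momentum $1/2$ is
\begin{equation}
\bigl|T_{1/2}\bigr|=\frac{J-1}{16\pi J}\,\sqrt{\frac43}\;g_s\,|G_\chi|\;
2^{3/2-J}E^{2J-1}\,.
\label{pw}
\end{equation}
Let $\Lambda$ be an energy up to which Eq.~(\ref{L}) describes this process.
Inelastic unitarity, $|T_{1/2}|\le1/2$, applied to the tree amplitude at
$E=\Lambda$, requires
\begin{equation}
|G_{L}|^2,\ |G_{R}|^2\;\le\;\frac{3\pi}{2\alpha_s}
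\biggl(\frac{J}{J-1}\biggr)^{2}\frac{4^J}{\Lambda^{4J-2}}\,,
\label{uni}
\end{equation}
with the couplings and $\alpha_s$ taken at the scale $\Lambda$. Since
$|G_V|^2+|G_A|^2=\frac12\bigl(|G_L|^2+|G_R|^2\bigr)$, the same bound holds for
this sum, whatever the phases.

Two properties of Eq.~(\ref{BS}) turn this into a bound for all masses. First,
$C_V\le C_A$, because
\[
Q_+\bigl(M_-^2+c_Jm_X^2\bigr)-Q_-\bigl(M_+^2+c_Jm_X^2\bigr)
=(1+c_J)\,m_X^2\bigl(M_+^2-M_-^2\bigr)\,.
\]
Second, $C_A$ decreases with $m_X$, because
\[
\frac{d\ln C_A}{dm_X^2}\le-\frac{J-1/2}{Q_-}+\frac{c_J}{M_-^2}\le0
\qquad(J\ge2)\,,
\]
where we have used $Q_-\le M_-^2$ and $c_J\le3/2$. We define
$r_J=C_A(m_X)/C_A(0)\le1$, $\Delta=m_\Sigma^2-m_p^2$, and $F=\max(F_V,F_A)$ at the
scale $\Lambda$. With $C_A(0)=\tau_\Sigma\Delta^{2J+1}/(4^{J+1}\pi m_\Sigma^3)$
we arrive at
\begin{equation}
{\cal B}(\Sigma^+\to pX)\;\le\;\frac{3\,r_J\,F^2}{8\alpha_s}
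\biggl(\frac{J}{J-1}\biggr)^{2}\,\frac{\tau_\Sigma\Delta^2}{m_\Sigma^3}\,
\biggl(\frac{\Delta}{\Lambda^2}\biggr)^{2J-1}.
\label{master}
\end{equation}
This is our main result. It holds for every $J\ge2$, every mass, any complex
$g_{V,A}$, and any lifetime and decay mode of a narrow $X$. The $U$-spin
approximation enters only when a value is assigned to $F$. Numerically,
$\tau_\Sigma\Delta^2/m_\Sigma^3=2.07\times10^{13}$ and
$\Delta=0.534\,{\rm GeV}^2$. For $m_X\ge2m_\mu$ we have
$r_{2,3,4}\le0.32,\ 0.087,\ 0.025$.

For $J\ge3$ it is enough to take $\Lambda=m_Z$. Guided by Eq.~(\ref{pos}), we
adopt $F\le0.05$ at 2\,GeV, and hence $F\le0.026$ at $m_Z$. Then
\begin{equation}
{\cal B}(\Sigma^+\to pX)<
\begin{cases}
1\times10^{-11}& J=3\,,\\
1\times10^{-20}& J\ge4\,,
\end{cases}
\qquad(m_X\ge2m_\mu)\,.
\label{high}
\end{equation}
Each further unit of spin lowers the limit by more than a factor $10^8$. For
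$J\ge4$ the hadronic input hardly matters, as even $F=1$ gives less than
$2\times10^{-17}$. For arbitrarily light $X$ the two limits become
$1.1\times10^{-10}$ and $4\times10^{-19}$. These may be compared with the direct
BESIII limit of $3.2\times10^{-5}$ for an invisible massless
particle~\cite{bes}.

A similar conclusion follows from data instead of unitarity. Gauge invariance
puts the $Z$ field into the covariant derivative of Eq.~(\ref{L}), and $d$ and
$s$ have equal $Z$ couplings. Crossing Eq.~(\ref{amp}) then gives
(Appendix~\ref{appB})
\begin{eqnarray}
\Gamma(Z\to d\bar sX)+\Gamma(Z\to s\bar dX)&=&
\frac{I_J\,m_Z^{4J-2}}{2\pi^2\,4^J}\,
\bigl(\Gamma_L|G_L|^2+\Gamma_R|G_R|^2\bigr)\,,\nonumber\\
I_J&=&\frac{1}{J(2J+1)^2}\biggl[\frac{6J-1}{2J-1}
+(-1)^J(2J^2+2J+1)\frac{[(J-1)!]^2}{(2J-1)!}\biggr]\,.\qquad
\label{Z}
\end{eqnarray}
Here $\Gamma_L=356$\,MeV and $\Gamma_R=11.9$\,MeV are the tree-level widths of
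$Z\to d\bar d$ for the two chiralities. Other helicities of $X$, and the up-type
partners of Eq.~(\ref{L}), only add to the rate.

The measured total width is $2495.5\pm2.3$\,MeV, and the standard model predicts
$2494.0\pm0.9$\,MeV~\cite{pdg}. Barring a cancellation against virtual
corrections, we require Eq.~(\ref{Z}) to be below 7\,MeV. For $X$ of either
definite parity, $|G_L|=|G_R|\equiv G$, and this gives
$G^2<3.5\times10^{-17}\,{\rm GeV}^{-10}$ for $J=3$ and
$G^2<3.2\times10^{-24}\,{\rm GeV}^{-14}$ for $J=4$. At 214.3\,MeV the respective
coefficients are $C_A=8.2\times10^{7}\,{\rm GeV}^{10}$ and
$1.5\times10^{6}\,{\rm GeV}^{14}$, so that
\begin{equation}
{\cal B}(\Sigma^+\to pX)\lesssim2\times10^{-12}\quad(J=3)\,,\qquad
{\cal B}(\Sigma^+\to pX)\lesssim3\times10^{-21}\quad(J=4)\,.
\end{equation}
For arbitrary chirality these are weaker by at most
$(\Gamma_L+\Gamma_R)/2\Gamma_R\simeq16$.

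For $J=2$ the scale $m_Z$ is too low to be useful. The $G_V$ term is already
limited by Eq.~(\ref{kaon}). For the $G_A$ term, Eq.~(\ref{run}) shows that
$F_A^2/\alpha_s\propto\alpha_s^{1/63}$ above $m_t$, which is practically constant.
Equation~(\ref{master}) then gives
\begin{equation}
{\cal B}(\Sigma^+\to pX_{2^-})\;\lesssim\;1.4\times10^{-8}\,
\biggl(\frac{F_A(2\,{\rm GeV})}{0.05}\biggr)^{2}
\biggl(\frac{\rm TeV}{\Lambda}\biggr)^{6}\qquad(m_X\ge2m_\mu)\,.
\label{two}
\end{equation}
This is below the direct sensitivity for $\Lambda>1.9$\,TeV, and is about
$10^{-12}$ at 5\,TeV. If only the positivity bound of Eq.~(\ref{pos}) is used for
$F_A$, the crossing point moves to 3.2\,TeV.

A scale of several TeV is plausible. Any particle exchanged at tree level in the
$s$, $t$ or $u$ channel of $sg\to dX$ carries color, and dijet searches exclude
excited quarks and color-octet vectors of standard strength up to about
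6\,TeV~\cite{cms}. This motivates the assumption but does not prove it, and
Eq.~(\ref{two}) remains conditional on $\Lambda$.

\section{Predictions\label{pred}}

The $2^-$ particle is the least constrained case. We now suppose that it
contributes to the hyperon decay near the present sensitivity, and ask where else
it would appear.

At the LHC it would be produced by Eq.~(\ref{amp}) from $d$ and $s$ quarks and
antiquarks. We compare this with direct-photon production from the same partons.
At each point of phase space, and independently of the parton distributions,
Appendix~\ref{appB} gives
\begin{equation}
\frac{d\sigma(dg\to sX)}{d\sigma(dg\to d\gamma)}
=\frac{9\,|G_A|^2E^4p_T^2}{32\pi\alpha}
\;\ge\;\frac{9\,|G_A|^2p_T^6}{2\pi\alpha}
\;\simeq\;80\,\biggl(\frac{p_T}{500\,{\rm GeV}}\biggr)^{6}\,
\frac{{\cal B}(\Sigma^+\to pX)}{10^{-10}}\,.
\label{lhc}
\end{equation}
The last step uses $m_X=214.3$\,MeV, for which
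$C_A=4.5\times10^9\,{\rm GeV}^6$, and $F_A=0.028$ near 1\,TeV. The relation holds
at leading order and for $E<\Lambda$. The signature is a jet recoiling against a
highly collimated muon pair, or against missing momentum if $X$ is long-lived. A
search for it could replace the unitarity argument for $2^-$ by a measurement. We
have not attempted to extract a limit from existing LHC data.

We next consider $\Omega^-\to\Xi^-X$. Here we give only an estimate, at leading
order in $1/N_c$ and in the $SU(3)$ limit. The operator $O_A$ then has the
spin-flavor structure of the axial current~\cite{gpv}, so that its matrix element
is ${\cal C}_J(z\cdot P)^{J-1}\bar u_\Xi\,z_\mu u_\Omega^\mu$. The constant
${\cal C}_J$ is the axial coupling ${\cal C}=1.7$ times the ratio of the $J$th to
the first moment of $\Delta u-\Delta d$. The helicity sum of
Appendix~\ref{appA} yields
\begin{equation}
{\cal B}(\Omega^-\to\Xi^-X)=
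\frac{\tau_\Omega\,|\bm p_\Xi|\,(E_\Xi+m_\Xi)}{12\pi\,m_\Omega}\,
\bigl(m_\Omega|\bm p_\Xi|\bigr)^{2J-2}\bigl(E_X^2+c_Jm_X^2\bigr)\,
{\cal C}_J^2\,|G_A|^2\,,
\end{equation}
which reduces to the HTV result for $J=1$. For $J=2$ the ratio of moments is
about $0.2/1.27$~\cite{pdf}, and at 214.3\,MeV we estimate
\begin{equation}
{\cal B}(\Omega^-\to\Xi^-X_{2^-})\approx250\;{\cal B}(\Sigma^+\to pX_{2^-})\,.
\end{equation}
The enhancement is ten times that for an axial vector, mainly because of the
larger energy release.

\section{Summary}

We have extended the spin-parity analysis of a new particle in
$\Sigma^+\to p\mu^+\mu^-$ from $J\le1$ to all spins, for the lowest-dimension
quark couplings. Kaon data alone place a $2^+$, $3^-$ or $4^+$ dimuon resonance
well below the sensitivity of LHCb. Unitarity gives the general bound of
Eq.~(\ref{master}), which is independent of parity, $CP$ phase and decay mode. If
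the interaction is local up to $m_Z$, it limits the branching ratio in the dimuon
range to $10^{-11}$ for $J=3$ and $10^{-20}$ for $J\ge4$. The $Z$ width leads to
the same conclusion. A $2^-$ particle at the present sensitivity would require
the interaction to be modified below about 2\,TeV. Unless that happens, a
resonance found at this level with these couplings must have spin zero or one.

\appendix

\section{Derivation of decay rates\label{appA}}

Every matrix element in Eq.~(\ref{me}) has the form $(z\cdot P)^{J-1}z\cdot V$.
The amplitude for helicity $h$ is therefore
$\epsilon^{*\mu_1\ldots\mu_J}_{(h)}V_{\mu_1}P_{\mu_2}\cdots P_{\mu_J}$. In the
rest frame of $X$ the three-vector $\bm P$ lies along the quantization axis, with
length $\kappa=\sqrt\lambda/(2m_X)$. Each factor of $P$ thus selects the
longitudinal spin-one polarization $\epsilon_0$.

Writing each spin one as a symmetric pair of spins $1/2$, one finds that the
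overlap of $|J,h\rangle$ with a product of $J$ spin-one states of total helicity
$h$, of which $n_0$ are longitudinal, is
\begin{equation}
2^{n_0/2}\,\bigl[(J+h)!\,(J-h)!/(2J)!\bigr]^{1/2}\,.
\label{cg}
\end{equation}
This equals $N_J$ for $h=0$, $n_0=J$, and $N_J\sqrt{c_J/2}$ for $h=\pm1$,
$n_0=J-1$. Higher helicities are not produced. With $V_h=\epsilon_h^*\cdot V$ we
obtain
\begin{equation}
\sum_h|{\cal M}_h|^2=|G|^2\biggl(\frac\lambda4\biggr)^{J-1}m_X^2
\Bigl[\,|V_0|^2+\frac{c_J}2\bigl(|V_+|^2+|V_-|^2\bigr)\Bigr]\,,
\label{hel}
\end{equation}
where $G$ is the relevant coupling. The problem is now one of spin one.

For the kaon, $V=2A_JP$, so $|V_0|=A_J\sqrt{\lambda_K}/m_X$ and $V_\pm=0$.
Multiplying by $\tau_K\sqrt{\lambda_K}/(16\pi m_K^3)$ gives Eq.~(\ref{BK}).

For the hyperon, the Gordon identity turns the vector vertex into
$\bar u_p[(a_J+b_J)\gamma^\mu-2b_JP^\mu/M_+]u_\Sigma$. The required bilinears are
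$\bar u_pu_\Sigma=\sqrt{Q_+}$,
$\bar u_p\slashed\epsilon_0^*u_\Sigma=M_+\sqrt{Q_-}/m_X$ and
$|\bar u_p\slashed\epsilon_\pm^*u_\Sigma|=\sqrt{2Q_-}$, together with
$\epsilon_0^*\cdot P=\kappa$. For each initial spin there is one longitudinal and
one transverse amplitude, familiar from semileptonic decays~\cite{korner}:
\begin{equation}
|V_0|=\frac{\sqrt{Q_-}}{m_X}\,\Bigl|M_+a_J+\frac{m_X^2b_J}{M_+}\Bigr|\,,\qquad
|V_\pm|=\sqrt{2Q_-}\;|a_J+b_J|\,.
\end{equation}
The axial amplitudes follow from $m_\Sigma\to-m_\Sigma$, with $a_J\to\tilde a_J$
and with $b_J/M_+$ replaced by the fixed constant $\tilde b_J/M_+$. The
vector--axial interference cancels in the spin sum by parity. Inserting these
amplitudes in Eq.~(\ref{hel}) and multiplying by
$\tau_\Sigma\sqrt\lambda/(16\pi m_\Sigma^3)$ gives Eqs.~(\ref{BS})
and~(\ref{F}).

For the $\Omega^-$, the spin average of $|V_h|^2$ is
$\frac23{\cal C}_J^2m_\Omega(E_\Xi+m_\Xi)\,|\bm\epsilon_h|^2$ in its rest frame,
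with $|\bm\epsilon_\pm|^2=1$ and $|\bm\epsilon_0|^2=E_X^2/m_X^2$.

\section{Derivation of high-energy amplitudes\label{appB}}

At high energy $\epsilon_0^\mu\to q^\mu/m_X$. By Eq.~(\ref{cg}), the
helicity-zero tensor tends to $N_J\,q^{\mu_1}\cdots q^{\mu_J}/m_X^J$, with
relative corrections of order $m_X^2/E^2$. We may then set $q^2=0$, and the vertex
is that of the operator $G_\chi\,\bar d\slashed q\,(iq\cdot D)^{J-1}P_\chi s$,
with $iD=i\partial+g_sT^aA^a$.

Let $n=J-1$, $v_2=q\cdot p_2$ and $v_1=q\cdot p_1$, so that $v_2-v_1=q\cdot k$. We
omit the common factor $g_sT^aG_\chi$ and the projector $P_\chi$. If the gluon is
absorbed first, the internal momentum is $\ell=p_2+q$. Then $q\cdot\ell=v_2$ and
$\bar u(p_2)\slashed q=\bar u(p_2)\slashed\ell$, so the propagator cancels:
\begin{equation}
{\cal M}_s=-v_2^n\,\bar u(p_2)\,\slashed q\,\frac{\slashed\ell}{\ell^2}\,
\slashed\epsilon\,u(p_1)=-v_2^n\,\bar u(p_2)\slashed\epsilon\,u(p_1)\,.
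\end{equation}
If $X$ is emitted first, the internal momentum is $\ell'=p_1-q$. Now
$q\cdot\ell'=v_1$ and $\slashed q\,u(p_1)=-\slashed\ell'u(p_1)$, which gives
${\cal M}_u=+v_1^n\,\bar u(p_2)\slashed\epsilon\,u(p_1)$. Taking the gluon from
one of the $n$ covariant derivatives gives the contact term
\begin{equation}
{\cal M}_c=(q\cdot\epsilon)\,\bar u(p_2)\slashed q\,u(p_1)
\sum_{i=0}^{n-1}v_1^iv_2^{n-1-i}
=\frac{v_2^n-v_1^n}{q\cdot k}\,(q\cdot\epsilon)\,\bar u(p_2)\slashed q\,u(p_1)\,.
\end{equation}
The sum of the three terms is Eq.~(\ref{amp}). It vanishes for $\epsilon=k$, as
gauge invariance requires.

In the center-of-mass frame let $\theta$ be the angle between the quarks and
$\zeta=\cos^2(\theta/2)$. Then $v_2=E^2/2$, $v_1=\zeta E^2/2$ and
$q\cdot k=(1-\zeta)E^2/2$. In the gauge $q\cdot\epsilon=0$, the standard
spinor-helicity polarization vectors give, for the two gluon helicities,
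\begin{equation}
|\bar u\slashed\epsilon u|^2=\frac{4(p_2\cdot q)(p_1\cdot k)}{q\cdot k}
=\frac{2E^2}{1-\zeta}\,,\qquad
|\bar u\slashed\epsilon u|^2=\frac{4(p_2\cdot k)(p_1\cdot q)}{q\cdot k}
=\frac{2E^2\zeta^2}{1-\zeta}\,.
\label{pol}
\end{equation}
The first case has initial angular momentum $1/2$ along the beam, and its Wigner
function is $\sin(\theta/2)=\sqrt{1-\zeta}$. Projecting the initial state on the
color triplet replaces $T^a$ by $\sqrt{4/3}$. Hence
\begin{equation}
|T_{1/2}|=\frac1{32\pi}\int_{-1}^1d\cos\theta\,\sqrt{1-\zeta}\;|{\cal M}|
=\frac{\sqrt{4/3}\;g_s|G_\chi|}{16\pi}\,2^{3/2-J}E^{2J-1}
\int_0^1d\zeta\,(1-\zeta^n)\,,
\end{equation}
which is Eq.~(\ref{pw}).

For $J=2$ and $g_V=0$, summing over spins and colors with Eq.~(\ref{pol}) gives
$4g_s^2|G_A|^2E^6(1-\zeta)(1+\zeta^2)$. The corresponding sum for $dg\to d\gamma$
is $\frac{32}9e^2g_s^2(1+\zeta^2)/\zeta$. With $p_T^2=E^2\zeta(1-\zeta)\le E^2/4$,
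their ratio is Eq.~(\ref{lhc}).

For $Z(k)\to\bar s(p_1)\,d(p_2)\,X(q)$ we cross Eq.~(\ref{amp}) and replace
$g_sT^a$ by the chiral $Z$ coupling. The $k^\mu k^\nu$ term of the polarization
sum drops out, and the spinor factor, squared and summed, is
$4p_1\cdot p_2+8(p_1\cdot q)(p_2\cdot q)/(k\cdot q)$. We write
$2p_1\cdot q=m_Z^2xw$ and $2p_2\cdot q=m_Z^2x(1-w)$, with $0\le x,w\le1$. The
spinor factor becomes $2m_Z^2[1-x+2xw(1-w)]$, and the phase space is
$m_Z^2\,x\,dx\,dw/(128\pi^3)$. For the two-body decay these are $2m_Z^2$ and
$1/(8\pi)$. It follows that
\begin{eqnarray}
\frac{\Gamma(Z\to d_\chi\bar sX)}{\Gamma_\chi}&=&
\frac{|G_\chi|^2\,m_Z^2}{16\pi^2}\biggl(\frac{m_Z^2}2\biggr)^{2n}I_J\,,\nonumber\\
I_J&=&\int_0^1dx\,x^{2J-1}\int_0^1dw\,\bigl[(1-w)^n-(-w)^n\bigr]^2
\bigl[1-x+2xw(1-w)\bigr]\,.
\end{eqnarray}
In terms of Euler's beta function $B$, the integral is
\begin{equation}
I_J=\frac{1}{J(2J+1)}\biggl[\frac1{2J-1}+(-1)^JB(J,J)\biggr]
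+\frac{4}{2J+1}\biggl[\frac1{2J(2J+1)}+(-1)^JB(J+1,J+1)\biggr]\,.
\end{equation}
Using $B(J+1,J+1)=J\,B(J,J)/[2(2J+1)]$ and adding the charge-conjugate mode, we
obtain Eq.~(\ref{Z}). In particular $I_1=0$, $I_2=7/60$, $I_3=11/630$ and
$I_4=0.01104$.

\end{document}
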